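\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\sym}{\mathbb{S}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\LLO}{\mathbb{L}_{\CO}}
\newcommand{\LLP}{\mathbb{L}_{\CP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Operadic comodules and convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

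\begin{document}
\begin{abstract}
A morphism of Koszul operads $f:\CO\to\CP$ turns each $\CP$-algebra into an $\CO$-algebra.
A theorem of Griffin expresses the resulting (co)homology through a comodule over the Koszul dual of $\CP$, whose splittings give Hodge-type decompositions and whose filtrations give spectral sequences.
We give a short proof: the two cochain complexes to be compared are the same convolution complex twisted by the same element, and homology follows by transposition.

We also show by example that the original statement on spectral sequences needs two qualifications, one of which concerns only positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic~$0$ the Hochschild (co)homology of a commutative algebra has a Hodge decomposition, known from the work of Barr~\cite{Barr}, Quillen~\cite{Quillen} and Gerstenhaber and Schack~\cite{GS}.
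Griffin~\cite{Griffin} traced it to the morphism of operads $\As\to\Com$ and found a general principle behind it.
Let $f:\CO\to\CP$ be a morphism of Koszul operads, with Koszul dual morphism of cooperads $g:\CC\to\CD$.
His main theorem~\cite[Theorem~4.6]{Griffin} says:
\begin{quote}
The $\CO$-algebra (co)homology of a $\CP$-algebra depends on $\CC$ only as a $\CD$-comodule, and it inherits the decompositions and filtrations of that comodule.
\end{quote}

The original proof passes through four lemmas~\cite[3.1, 3.6, 4.3, 4.5]{Griffin}.
They construct a bar complex and a cotangent complex for each comodule, and then compare each construction under a change of operad, the second by extending scalars between two enveloping algebras.
We replace them by one formula, Lemma~\ref{lemma_main}.
If $A$ is a $\CP$-algebra, $M$ is an $A$-module and $\rho$ is the action of $\CP$ on the square-zero extension $A\oplus M$, then for every comodule the differential on cochains is
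\[
\partial+[\rho\kappa',-],
\]
where $\kappa':\CD\to\CP$ is the twisting morphism.
No enveloping algebra appears in this expression.
It squares to zero by the Maurer--Cartan equation, and the change of operad reduces to the equality $f\kappa=\kappa'g$, where $\kappa$ is the twisting morphism of~$\CO$.
Chains need no formula of their own, since their duals are cochains.
The argument works for any commuting square of twisting morphisms, Koszul or not.

The result is Theorem~\ref{thm_main}.
Its first two parts are Griffin's, over any field.
The third, on spectral sequences, cannot be proved exactly as printed in~\cite{Griffin}, because in that form it is false.
The filtration must be understood to have zero intersection, and in positive characteristic the description of the first page needs an injectivity condition.
The original proof uses both conditions tacitly, and both hold in its applications in~\cite[Section~5]{Griffin}.

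The tools are classical.
Writing the differential as a bracket goes back to Gerstenhaber~\cite{Gerstenhaber}; for algebras over operads see Balavoine~\cite{Balavoine}, Mill\`es~\cite{Milles} and the book~\cite{LV}.
The closest earlier argument is that of Campos, Petersen, Robert-Nicoud and Wierstra~\cite{CPRW}.
They use convolution Lie algebras to turn a splitting of $\Lie\to\As$ as infinitesimal bimodules into a retraction of Hochschild cochains onto Harrison cochains, and they note that other split morphisms of binary Koszul operads behave likewise.
That argument concerns deformation complexes in characteristic~$0$.
We adopt its point of view and obtain from it the whole theorem, with arbitrary coefficients, homology and filtrations.
For a different approach to the same (co)homology, aimed at smooth algebras, see Campos and Tamaroff~\cite{CT}.

Section~\ref{section_background} recalls the definitions needed to state the theorem.
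The entire proof is in Section~\ref{section_cohomology}.
Section~\ref{section_examples} shows that neither qualification can be omitted.

\section{Background on operads}\label{section_background}

We work with chain complexes over a field $k$ and use the Koszul sign rule.
The usual differential on a space of maps is denoted $\partial$, and a map which lowers degree by $n$ has cohomological degree~$n$.
As is implicit in the composition product of~\cite{Griffin}, (co)operads vanish in arity~$0$, and we assume this of all $\sym$-modules.
For $\sym$-modules $\CX,\CY$, a finite set $S$ and a complex $A$, put
\[
(\CX\circ_1\CY)(S)=\bigoplus_{\emptyset\neq T\subseteq S}\CX(S/T)\otimes\CY(T),
\qquad
\CX\circ A=\bigoplus_{n\geq1}\CX(n)\otimes_{\sym_n}A^{\otimes n}.
\]

\subsection{Comodules and twisting morphisms}
An operad $\CP$ has a partial composition $\gamma:\CP\circ_1\CP\to\CP$.
It obeys the \emph{sequential} associativity axiom, for two nested subsets of $S$, and the \emph{parallel} axiom, for two disjoint subsets.
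A cooperad $\CD$ has a map $\Delta:\CD\to\CD\circ_1\CD$ obeying the dual axioms.

A \emph{$\CD$-comodule}, or infinitesimal bicomodule, is an $\sym$-module $\CX$ with maps
\[
\Delta^L:\CX\to\CD\circ_1\CX,\qquad \Delta^R:\CX\to\CX\circ_1\CD
\]
such that both axioms still hold on $\CD\oplus\CX$ when $\Delta$ is extended by $\Delta^L+\Delta^R$.
Sorting the terms by the position of the factor $\CX$ gives the coassociativity conditions of~\cite[Section~2]{Griffin}; counits will play no part.
Every cooperad is a comodule over itself.
A morphism $g:\CC\to\CD$ makes $\CC$ into a $\CD$-comodule $g^\ast\CC$, with
\begin{equation}\label{eq_coactions}
\Delta^L=(g\circ_1 1)\Delta,\qquad \Delta^R=(1\circ_1 g)\Delta.
\end{equation}

For equivariant graded maps $\alpha,\beta$ from $\CD$, or from $\CD\oplus\CX$, to an operad, the \emph{convolution product} and its bracket are
\[
\alpha\ast\beta=\gamma(\alpha\circ_1\beta)\Delta,\qquad
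[\alpha,\beta]=\alpha\ast\beta-(-1)^{|\alpha||\beta|}\beta\ast\alpha.
\]
A \emph{twisting morphism} is such a map $\kappa$, of degree $-1$, which satisfies the Maurer--Cartan equation $\partial\kappa+\kappa\ast\kappa=0$.

From now on we fix twisting morphisms $\kappa:\CC\to\CO$ and $\kappa':\CD\to\CP$, an operad morphism $f:\CO\to\CP$ and a cooperad morphism $g:\CC\to\CD$ such that
\begin{equation}\label{eq_square}
f\kappa=\kappa'g.
\end{equation}
In Griffin's setting $f$ is a generator-preserving morphism of Koszul operads and $g$ is its Koszul dual.
Then~\eqref{eq_square} holds because each side projects onto the cogenerators of $\CC$, desuspends and applies~$f$.

\subsection{Cotangent complexes}
Let $A$ be a $\CP$-algebra.
Its enveloping algebra $U=U_\CP A$ is spanned by the operators $p(a_1,\ldots,a_n,-)$ with $p\in\CP(n+1)$ and $a_i\in A$, multiplied by substitution; see~\cite[Chapter~4]{Fresse}.
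For a left $U$-module $M$, the \emph{square-zero extension} $A\oplus M$ is a $\CP$-algebra.
In it, an operation with one argument in $M$ acts through $U$, and an operation with several arguments in $M$ gives zero.

Write $f^\ast A$ for $A$ regarded as an $\CO$-algebra.
A left or right $U$-module $M$ gives a $U_\CO f^\ast A$-module $f^\ast M$, on which $o(a_1,\ldots,a_n,-)$ acts as $f(o)(a_1,\ldots,a_n,-)$.

For a $\CD$-comodule $\CX$ consider the composites
\begin{align*}
d^r&:\CX\circ A\xrightarrow{\ \Delta^R\ }(\CX\circ_1\CD)\circ A
\xrightarrow{\ 1\circ_1\kappa'\ }(\CX\circ_1\CP)\circ A\longrightarrow\CX\circ A,\\
d^l&:\CX\circ A\xrightarrow{\ \Delta^L\ }(\CD\circ_1\CX)\circ A
\xrightarrow{\ \kappa'\circ_1 1\ }(\CP\circ_1\CX)\circ A\longrightarrow U\otimes(\CX\circ A).
\end{align*}
In each line the last arrow evaluates the factor $\CP$ on its arguments from $A$, which yields an element of $A$ in the first line and of $U$ in the second.
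Extend both maps $U$-linearly.
The \emph{cotangent complex associated to $\CX$} is
\[
\LLP^\CX A=\bigl(U\otimes(\CX\circ A),\ d=d_0+d^r-d^l\bigr),
\]
where $d_0$ is the tensor product differential.
The sign before $d^l$, which is not displayed in~\cite{Griffin}, is the one required by the Koszul rule.
The operator $d$ is natural in $\CX$, and we shall see in Corollary~\ref{cor_square} that $d^2=0$.

For an $\CO$-algebra $B$, the same construction with $\kappa$ and the comodule $\CC$ gives $\LLO B=\LLO^\CC B$.
The (co)homology of $B$ with coefficients in a right module $N'$ or a left module $M'$ is by definition
\[
H^\CO_\ast(B,N')=H_\ast(N'\otimes_{U_\CO B}\LLO B),\qquad
H_\CO^\ast(B,M')=H^\ast\bigl(\Hom_{U_\CO B}(\LLO B,M')\bigr).
\]

\section{Cohomology of algebras}\label{section_cohomology}

We first write the differential on cochains as a bracket, and then read off the theorem.

\subsection{The main lemma}
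Let $M$ be a left $U$-module, let $\rho:\CP\to\End_{A\oplus M}$ be the structure map of the square-zero extension, and put $\mu=\rho\kappa'$.
Restriction to generators identifies the graded spaces
\[
\Hom_U(\LLP^\CX A,M)=\Hom(\CX\circ A,M)=\prod_{n\geq1}\Hom_{\sym_n}\bigl(\CX(n),\Hom(A^{\otimes n},M)\bigr).
\]
So a cochain is an equivariant map $\phi:\CX\to\End_{A\oplus M}$ whose operations take values in $M$ and vanish whenever an argument lies in~$M$.
Extend both $\mu$ and $\phi$ by zero to $\CD\oplus\CX$.

\begin{lemma}\label{lemma_main}
The operator $\delta\phi=d_M\phi-(-1)^{|\phi|}\phi d$ on $\Hom_U(\LLP^\CX A,M)$ is given by
\[
\delta=\partial+[\mu,-].
\]
\end{lemma}
\begin{proof}
The terms $d_M$ and $d_0$ contribute $\partial\phi$.
The products $\phi\ast\mu$ and $\mu\ast\phi$ vanish on $\CD$, and on $\CX$ they are
\[
\phi\ast\mu=\gamma(\phi\circ_1 1)(1\circ_1\mu)\Delta^R,\qquad
\mu\ast\phi=(-1)^{|\phi|}\gamma(1\circ_1\phi)(\mu\circ_1 1)\Delta^L.
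\]
Both are cochains.
Indeed their operations take values in $M$, and if an argument lies in $M$ then either $\phi$ receives an argument in $M$ or $\mu$ receives at least two.
On arguments from $A$, the first product evaluates $\kappa'$ in $A$ before applying $\phi$, and the second lets $\kappa'$ act through $U$ on the value of~$\phi$.
By the definitions of $d^r$ and $d^l$, this says that $\phi\ast\mu=\phi d^r$ and $\mu\ast\phi=(-1)^{|\phi|}\phi d^l$.
Hence $d^r-d^l$ contributes $[\mu,\phi]$.
\end{proof}

Twisting by a Maurer--Cartan element gives a differential.
We include this standard calculation because it is usually stated in characteristic~$0$.

\begin{corollary}\label{cor_square}
For every $\CD$-comodule $\CX$ we have $d^2=0$ on $\LLP^\CX A$.
\end{corollary}
\begin{proof}
By the sequential axioms, the associator $\langle\alpha,\beta,\beta'\rangle=(\alpha\ast\beta)\ast\beta'-\alpha\ast(\beta\ast\beta')$ consists of the terms in which $\beta$ and $\beta'$ have disjoint non-empty sets of inputs $T$ and~$T'$.
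By the parallel axioms, exchanging $(\beta,T)$ with $(\beta',T')$ multiplies such a term by $(-1)^{|\beta||\beta'|}$.
Thus the associator is graded symmetric in $\beta,\beta'$, and its terms cancel in pairs when $\beta=\beta'$ is odd.
Therefore
\[
[\mu,[\mu,\phi]]-[\mu\ast\mu,\phi]
=(-1)^{|\phi|}\langle\mu,\phi,\mu\rangle-\langle\mu,\mu,\phi\rangle-\langle\phi,\mu,\mu\rangle=0.
\]
Since $\kappa'$ is twisting so is $\mu$, and the lemma gives $-\phi d^2=\delta^2\phi=[\partial\mu+\mu\ast\mu,\phi]=0$.
Now take $M=U$: the linear forms on a free module separate its elements.
\end{proof}

\subsection{From comodules to (co)homology}
The only result we quote is the classical convergence theorem~\cite[Theorem~5.5.1]{Weibel}.
Let a complex $K$ have an increasing filtration by subcomplexes which is \emph{bounded}, meaning that in each degree $F_pK=0$ for $p\ll0$ and $F_pK=K$ for $p\gg0$.
Then there is a spectral sequence with $E^1_{pq}=H_{p+q}(F_pK/F_{p-1}K)$ converging to $H_{p+q}(K)$.
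Changing the signs of the indices gives the version for decreasing filtrations of cochain complexes.

\begin{theorem}\label{thm_main}
Let $f$ and $g$ satisfy~\eqref{eq_square}; for instance, let $f$ be a morphism of Koszul operads and $g$ its Koszul dual.
Let $A$ be a $\CP$-algebra, and let $M$ be a left and $N$ a right module over $U=U_\CP A$.
\begin{enumerate}
\item[(I)] There are natural isomorphisms, induced by isomorphisms of complexes,
\begin{align*}
H^\CO_\ast(f^\ast A,f^\ast N)&\cong H_\ast\bigl(N\otimes_U\LLP^{g^\ast\CC}A\bigr),\\
H_\CO^\ast(f^\ast A,f^\ast M)&\cong H^\ast\bigl(\Hom_U(\LLP^{g^\ast\CC}A,M)\bigr).
\end{align*}
\item[(II)] A decomposition of $\CD$-comodules $g^\ast\CC\cong\bigoplus_{i\in I}\CM_i$ induces decompositions
\begin{align*}
H^\CO_\ast(f^\ast A,f^\ast N)&\cong\bigoplus_{i\in I}H_\ast\bigl(N\otimes_U\LLP^{\CM_i}A\bigr),\\
H_\CO^\ast(f^\ast A,f^\ast M)&\cong\prod_{i\in I}H^\ast\bigl(\Hom_U(\LLP^{\CM_i}A,M)\bigr).
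\end{align*}
\item[(III)] Let $A$ be non-negatively graded, and let $(\CM_i)_{i\in\mathbb Z}$ be an increasing filtration of $g^\ast\CC$ by subcomodules such that
\begin{enumerate}
\item[(a)] the union of the $\CM_i$ is $g^\ast\CC$ and their intersection is zero,
\item[(b)] $\CM_i/\CM_{i-1}$ vanishes in degrees less than $|i|$.
\end{enumerate}
The filtration induces a spectral sequence converging to $H^\CO_\ast(f^\ast A,f^\ast N)$ if $N$ is non-negatively graded, and one converging to $H_\CO^\ast(f^\ast A,f^\ast M)$ if $M$ is non-positively graded.
If $k$ has characteristic~$0$, or more generally if
\begin{enumerate}
\item[(c)] each map $\CM_p\circ A\to\CC\circ A$ is injective,
\end{enumerate}
then their first pages are
\begin{align*}
E^1_{pq}&=H_{p+q}\bigl(N\otimes_U\LLP^{\CM_p/\CM_{p-1}}A\bigr),\\
E_1^{pq}&=H^{p+q}\bigl(\Hom_U(\LLP^{\CM_p/\CM_{p-1}}A,M)\bigr).
\end{align*}
\end{enumerate}
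\end{theorem}

\begin{proof}
Put $V=\CC\circ A$.
\begin{enumerate}
\item[(I)]
Both cochain complexes have underlying space $\Hom(V,M)$.
Apply Lemma~\ref{lemma_main} to each, noting that $\CO$ acts on $f^\ast A\oplus f^\ast M$ by $\rho f$ and that $g^\ast\CC$ has the coactions~\eqref{eq_coactions}.
In terms of the convolution bracket on maps $\CC\to\End_{A\oplus M}$, the two differentials are
\[
\partial+[\rho f\kappa,-]\qquad\text{and}\qquad\partial+[\rho\kappa'g,-].
\]
They are equal by~\eqref{eq_square}.

Both chain complexes have underlying space $N\otimes V$.
By the tensor--hom adjunction $(N\otimes V)^\vee\cong\Hom(V,N^\vee)$, their linear duals are the two cochain complexes for the left module $M=N^\vee$, since $(f^\ast N)^\vee=f^\ast(N^\vee)$.
So the two differentials have the same transpose, and are equal.

\item[(II)]
The functor $\CX\mapsto\LLP^\CX A$ preserves direct sums, as does $N\otimes_U-$, while $\Hom_U(-,M)$ turns them into products.
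Homology commutes with sums and products, so the claim follows from~(I).

\item[(III)]
Let $F_pV$ be the image of $\CM_p\circ A$ in $V$, and filter the complexes of~(I) by
\[
N\otimes F_pV\qquad\text{and}\qquad\Hom(V/F_{p-1}V,M).
\]
These are subcomplexes: the first is the image of the chain map induced by $\CM_p\subseteq g^\ast\CC$, and the second is the kernel of restriction of cochains to $\CM_{p-1}$.

Fix $n\geq0$.
In degrees at most $n$, condition~(b) gives $\CM_{i-1}=\CM_i$ whenever $|i|>n$, so by~(a) we have $\CM_{-n-1}=0$ and $\CM_n=\CC$ in those degrees.
As $A$ is non-negatively graded, $F_{-n-1}V=0$ and $F_nV=V$ in the same degrees.
By the assumptions on $N$ and $M$, a chain of degree at most $n$, or a cochain of cohomological degree at most $n$, involves only this part of~$V$.
Both filtrations are therefore bounded, and the convergence theorem applies.

The graded pieces are $N\otimes(F_pV/F_{p-1}V)$ and $\Hom(F_pV/F_{p-1}V,M)$.
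Tensor products and coinvariants preserve cokernels, so under~(c)
\[
F_pV/F_{p-1}V=(\CM_p/\CM_{p-1})\circ A.
\]
The differentials agree by the naturality of $d$, which gives the stated first pages.
Finally~(c) holds in characteristic~$0$, where taking $\sym_n$-coinvariants is exact.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The comparison of cotangent complexes from which the theorem is deduced in~\cite{Griffin} is now the special case $N=U$ of~(I), namely
\[
U\otimes_{U_\CO f^\ast A}\LLO f^\ast A\cong\LLP^{g^\ast\CC}A.
\]
Treating $d^r$ and $d^l$ together also avoids a faulty step in the proof of~\cite[Lemma~4.3]{Griffin}, which asserts that $(d^l)^2=0$.
For an ungraded associative algebra, $(d^l)^2$ sends $[a|b|c]$ to $\pm(ab[c]-[a]bc)$, and this is cancelled only by the cross terms with~$d^r$.
\end{remark}

\section{The conditions on the filtration}\label{section_examples}

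Apart from the indexing of the pages, part~(III) differs from the statement in~\cite{Griffin} by the zero intersection in~(a) and by condition~(c).
The latter is used there in the assertion that $\LLP^{(-)}A$ takes a filtration to a filtration.
Besides characteristic~$0$, it holds over any field if each $\CM_p$ is a direct summand of $\CC$ as a graded $\sym$-module.

In both of the following examples $f$ is the identity of $\As$, so $\CC(n)$ is a free $k\sym_n$-module of rank one in degree $n-1$.
Let $A=k$ have zero product and let $M=N=k$ be trivial modules, all in degree~$0$.
For a subquotient $\CX$ of $\CC$ every differential vanishes after these coefficients are applied, and
\begin{equation}\label{eq_trivial}
H_\ast(N\otimes_U\LLP^\CX A)=\bigoplus_{n\geq1}\CX(n)_{\sym_n}.
\end{equation}
In particular $H^\As_\ast(A,N)$ has dimension one in each degree $n\geq0$.
The cohomology is the linear dual of~\eqref{eq_trivial}, so the examples apply to it as well.

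\begin{example}[Non-zero intersection]
The constant filtration $\CM_i=\CC$ satisfies every condition except that on the intersection.
Its first page is zero, so cannot converge to $H^\As_\ast(A,N)$.
\end{example}

\begin{example}[Positive characteristic]
Let $k$ have characteristic $\ell>0$.
Choose a free generator $x$ of $\CC(\ell)$ and let $W$ be the line spanned by $\sum_{\sigma\in\sym_\ell}x\sigma$.
Writing $\CC_{\leq n}$ for the part of $\CC$ in arities at most $n$, put
\[
\CM_{\ell-2}=\CC_{\leq\ell-1}\oplus W,\qquad
\CM_i=\CC_{\leq i+1}\quad\text{for }i\neq\ell-2.
\]
These are subcomodules, because each term of $\Delta(y)$ either consists of $y$ and the identity or has both factors of smaller arity than~$y$.
Conditions~(a) and~(b) hold.

The associated graded $\sym$-module is $\CC$ with $\CC(\ell)$ replaced by $W\oplus\CC(\ell)/W$.
The coinvariants of these two summands are $k$ and $k/\ell!\,k=k$.
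By~\eqref{eq_trivial}, the page displayed in~(III) therefore has the same dimension as $H^\As_\ast(A,N)$ in every total degree except $\ell-1$, where its dimension is two instead of one.
A non-zero differential lowers the dimension in two adjacent total degrees.
Hence no spectral sequence with this first page converges to $H^\As_\ast(A,N)$, and~(c) cannot be omitted in any positive characteristic.
\end{example}

\end{document}
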